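\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gm}{\mathbb G_{m}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\DM}{DM^{\mathit{eff}}}

\numberwithin{equation}{section}

\begin{document}

\title[\'Etale Birational Homotopy Theories]{\'Etale Birational Homotopy Theories and Rationally Connected Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We impose \'etale descent on the unstable birational tower, over an algebraically closed field of characteristic zero, and classify the suspensions of smooth projective varieties in its zero slice. After one simplicial suspension, two varieties are equivalent if and only if their maximal rationally connected quotients are birational. After two or more, they are equivalent if and only if their rational birational motives are isomorphic. We also describe the equivalences between high suspensions at every stage of the tower, and compute the cases of finite quotients, symmetric powers and hypersurfaces of low degree.
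\end{abstract}

\maketitle

\section{Definitions and Notation}

The principal results of this paper are theorems \ref{thm.one} and \ref{thm.two}. They determine what the unstable zero slice remembers about a suspended smooth projective variety $X$, once \'etale descent is imposed (see definition \ref{def.birational}). The object $S^{1}\wedge X_{+}$ remembers exactly the birational class of the maximal rationally connected quotient of $X$. In particular, $X$ is rationally connected if and only if $S^{1}\wedge X_{+}\simeq S^{1}$. For $r\geq 2$, the object $S^{r}\wedge X_{+}$ remembers exactly the birational motive of $X$ with rational coefficients. Both statements rest on theorem \ref{thm.rational}, which says that birational invariance and \'etale descent together force all higher homotopy groups to be rational. Theorem \ref{thm.higher} treats the higher stages of the tower.

Without a suspension our results are partial. Rationally connected fibrations are inverted by every theory with solvable fundamental groups (theorem \ref{thm.solvable}), and $X$ is rationally connected if and only if its symmetric square is contractible (theorem \ref{thm.symmetric}). We do not know whether every rationally connected variety is itself contractible (see remark \ref{rmk.free}).

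Our starting point is Pelaez's description of the slice filtration by birational localizations \cite{P1}, and its unstable version \cite{P2}, which build on the birational motives of Kahn-Sujatha \cite{KS1, KS2}. In the Nisnevich topology, the zero slice is governed by $R$-equivalence over all fields; see \cite{AM, CK, Koi}, and \cite{Mai} for a systematic account. The use of Kummer covers in lemma \ref{lem.kummer} follows the rigidity theorems of Bachmann \cite{Ba} and Mattis \cite{Mat}. Lemma \ref{lem.90} is a non-abelian form of Suslin's rigidity argument \cite{Su}. For invariants with values in rational vector spaces, triviality on rationally connected varieties is classical \cite{BS}; compare also Rovinsky's homotopy invariant representations \cite{Ro}.

Throughout, $k$ is an algebraically closed field of characteristic zero and $Sm_{k}$ is the category of smooth separated $k$-schemes of finite type. Varieties are irreducible, and all fields contain $k$. We use the language of $\infty$-categories, so limits and colimits of spaces are homotopy limits and colimits. We point $\Gm$ by $1$, and write $\Omega_{\Gm}F$ for the presheaf of pointed maps from $\Gm$ to $F$.

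\begin{defi}\label{def.birational}
An \emph{\'etale motivic space} is an $\A^{1}$-invariant presheaf of spaces on $Sm_{k}$ which satisfies descent for \'etale hypercovers. It is an \emph{$n$-birational space} if it also inverts the open immersions whose complement has codimension at least $n+1$. For $n=0$ we call it a \emph{birational space}.

A map of presheaves $P\to Q$ is an \emph{$n$-equivalence} if $\Map(Q,F)\to \Map(P,F)$ is an equivalence for every $n$-birational space $F$, and similarly for pointed presheaves. We write $P\simeq Q$ if $P$ and $Q$ become isomorphic after the $0$-equivalences are inverted. We call $P$ \emph{contractible} if $P\simeq \ast$.
\end{defi}

For pointed $F$ we have $\Map_{\ast}(S^{r}\wedge X_{+},F)=\Omega^{r}F(X)$.

A smooth scheme over a field is a filtered limit of objects of $Sm_{k}$ with affine transition maps, and we extend presheaves to such schemes by taking colimits. If $F$ is birational and $V$ is a smooth variety over a field $K$, then
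\[ F(V)=F(K(V)),\qquad F(K)=F(K(t)). \]
So dominant rational maps act on $F$, and we may speak of the contractibility of a singular variety through its function field. An element $\xi\in F(K(V))$ has a \emph{value} $\xi(v)\in F(E)$ at every point $v\in V(E)$.

We will use the following three theorems.

\begin{thm}[{see \cite{Ca, KMM, GHS}}]\label{thm.mrc}
Let $X$ be a smooth projective variety over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item If $X$ is rationally connected, then over any algebraically closed extension field, any two points of $X$ lie on the image of a map from $\PP^{1}$.
\item There is a dominant rational map $X\dashrightarrow R(X)$ with rationally connected geometric generic fibre, such that $R(X)$ is smooth, projective and not uniruled. The \emph{maximal rationally connected quotient} $R(X)$ is unique up to birational equivalence, and is functorial for dominant rational maps.
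\end{enumerate}
\end{thm}

A dominant rational map whose geometric generic fibre is birational to a smooth projective rationally connected variety will be called a \emph{rationally connected fibration}.

\begin{thm}[{see \cite[Chs. 3 and 6]{Mo}, \cite{MV}}]\label{thm.morel}
In the pointed Nisnevich motivic homotopy category of $k$:
\begin{enumerate}
\item\label{morel.a} $\A^{n+1}\setminus 0$ is isomorphic to $S^{n}\wedge \Gm^{\wedge (n+1)}$.
\item\label{morel.b} The $m$-th power map of $\Gm$ induces multiplication by $m$ on $S^{2}\wedge \Gm$.
\item\label{morel.c} For $j\geq 2$, the Nisnevich homotopy sheaf $A_{j}$ of a motivic space $F$ is strictly $\A^{1}$-invariant, and that of $\Omega_{\Gm}F$ is the contraction $(A_{j})_{-1}$.
\end{enumerate}
\end{thm}

In (\ref{morel.b}) we use that $GW(k)=\Z$. Let $\DM$ be Voevodsky's category of effective motives over $k$ with rational coefficients, and let $M(X)$ be the motive of $X$. Let $s_{<n+1}$ be the localization of $\DM$ which kills the subcategory $\DM(n+1)$ of $(n+1)$-effective motives \cite{HK}. By a \emph{birational $\Q$-sheaf} we mean an \'etale sheaf of $\Q$-vector spaces which is a birational space.

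\begin{thm}[{see \cite[Thm. B.1]{Ay}, \cite[Lecture 14]{MVW}, \cite{KS1, KS2}}]\label{thm.motives}
\
\begin{enumerate}
\item\label{motives.a} \'Etale sheaves of $\Q$-vector spaces have the same \'etale and Nisnevich cohomology. Forgetting transfers identifies $\DM$ with the category of $\A^{1}$-local complexes of such sheaves.
\item\label{motives.b} For smooth projective $X$ there is a birational $\Q$-sheaf $h_{X}$ with $h_{X}(K)=CH_{0}(X_{K})_{\Q}$, such that $\Hom(h_{X},A)=A(X)$ for every birational $\Q$-sheaf $A$.
\end{enumerate}
\end{thm}

Part (\ref{motives.b}) is proved by Kahn-Sujatha for sheaves with transfers, and part (\ref{motives.a}) supplies the transfers. It gives $\Hom(h_{X},h_{X'})=CH_{0}(X'_{k(X)})_{\Q}$, so $h_{X}$ is the \emph{rational birational motive} of $X$ in the sense of \cite{KS1}.

\section{\'Etale Birational Homotopy Theories}

In this section we first show that $n$-birational spaces have rational homotopy groups in high degrees. We then construct birational spaces with free fundamental groups. These will detect the quotient $R(X)$.

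Fix a prime $p$. For a pointed \'etale motivic space $F$, let $T(F)$ be the presheaf of pointed maps from the Moore space $S^{3}\cup_{p}e^{4}$ to $F$. It is an \'etale motivic space and a double loop object. For $U\in Sm_{k}$ and $i\geq 0$ there is an exact sequence
\begin{equation}\label{eq.moore}
0\to \pi_{i+4}F(U)/p\to \pi_{i}T(F)(U)\to \pi_{i+3}F(U)[p]\to 0.
\end{equation}

\begin{lem}\label{lem.kummer}
For $i\geq 1$ we have $\pi_{i}T(\Omega_{\Gm}F)(k)\cong \pi_{i+1}T(F)(k)$.
\end{lem}
\begin{proof}
Put $T=T(F)$ and $T'=T(\Omega_{\Gm}F)$, so that
\[ \pi_{i}T(\Gm)=\pi_{i}T(k)\oplus \pi_{i}T'(k)\qquad (i\geq 0). \]
The $m$-th power map of $\Gm$ acts as the identity on the first summand. Since the Moore space is a double suspension, it acts as multiplication by $m$ on the second, by theorem \ref{thm.morel}(\ref{morel.b}). The second summand is killed by $p^{2}$, by \eqref{eq.moore}.

The finite \'etale covers of $\Gm$ form the site of finite continuous $\widehat{\Z}$-sets, and the restriction of $T$ to this site satisfies hyperdescent. Its stalk is the colimit of $T(\Gm)$ along the power maps. By the previous paragraph, the homotopy groups of the stalk are the groups $\pi_{i}T(k)$, with trivial action.

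Every open subgroup of $\widehat{\Z}$ has strict cohomological dimension $2$. Hence Postnikov towers converge on this site \cite[\S 2, Thm. 1.37]{MV}, and there is a descent spectral sequence
\[ H^{s}(\widehat{\Z},\pi_{t}T(k))\Rightarrow \pi_{t-s}T(\Gm). \]
For a torsion group $N$ with trivial action, $H^{1}(\widehat{\Z},N)=N$ and $H^{s}(\widehat{\Z},N)=0$ for $s\geq 2$. So for $i\geq 1$ the kernel of the edge map $\pi_{i}T(\Gm)\to \pi_{i}T(k)$ is $\pi_{i+1}T(k)$. The edge map is the map to the stalk, and its kernel is therefore also $\pi_{i}T'(k)$.
\end{proof}

\begin{prop}\label{prop.high}
Let $F$ be an $n$-birational space, $U\in Sm_{k}$ and $x\in F(U)$. Then $\pi_{j}(F(U),x)$ is a $\Q$-vector space for $j\geq 2n+6$.
\end{prop}
\begin{proof}
Replacing $F$ by $F(U\times -)$, pointed by $x$, we may assume that $U=\mathrm{Spec}\,k$. The presheaf $F$ inverts the projections $V\times(\A^{n+1}\setminus 0)\to V$. By theorem \ref{thm.morel}(\ref{morel.a}), this means that
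\begin{equation}\label{eq.null}
\Omega^{n}\Omega_{\Gm}^{n+1}F=\ast .
\end{equation}
Thus $\pi_{i}T(\Omega_{\Gm}^{n+1}F)(k)=0$ for $i\geq n+1$. Applying lemma \ref{lem.kummer} $n+1$ times, we get $\pi_{i}T(F)(k)=0$ for $i\geq 2n+2$. The claim follows from \eqref{eq.moore}, as $p$ is arbitrary.
\end{proof}

We have not tried to optimize this bound for $n>0$. For $n=0$ we need the sharp statement.

\begin{thm}\label{thm.rational}
Let $F$ be a birational space, $K$ a field and $x\in F(K)$. Then $\pi_{j}(F(K),x)$ is a $\Q$-vector space for $j\geq 2$, and $\pi_{1}(F(K),x)$ is torsion free.
\end{thm}
\begin{proof}
Both properties pass to filtered colimits, so as above we may assume that $K=k$. Put $S=F(k)$, $\pi_{j}=\pi_{j}(S,x)$ and $B=B\Z/p$. The $p$-th power map of $\Gm$ is a $\mu_{p}$-torsor, and $S\to F(\Gm)$ is an equivalence which is equivariant for the trivial action on $S$. By descent, the map $S\to \Map(B,S)$ is an equivalence. So $\Map_{\ast}(B,S)$ is contractible.

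Let $\widetilde S$ be the universal cover of the component of $x$. Then $\Map_{\ast}(B,\widetilde S)$ is a non-empty fibre of the map from $\Map_{\ast}(B,S)$ to the set $\Hom(\Z/p,\pi_{1})$, and so it is contractible too.

We use descending induction, starting from proposition \ref{prop.high}. Let $r\geq 2$, and suppose that $\pi_{j}$ is a $\Q$-vector space for $j>r$. The reduced cohomology of $B$ with coefficients in these groups vanishes, so $\Map_{\ast}(B,\tau_{\leq r}\widetilde S)$ is contractible. Consider the fibre sequence
\[ \Map_{\ast}(B,K(\pi_{r},r))\to \Map_{\ast}(B,\tau_{\leq r}\widetilde S)\to \Map_{\ast}(B,\tau_{\leq r-1}\widetilde S). \]
As $B$ is connected, the last space has no homotopy in degrees $\geq r-1$. Hence the first has none in degrees $\geq r-2$. This says that $H^{1}(B,\pi_{r})=\pi_{r}[p]$ and $H^{2}(B,\pi_{r})=\pi_{r}/p$ vanish. Since $p$ is arbitrary, $\pi_{r}$ is a $\Q$-vector space.

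Finally, every homomorphism $\Z/p\to \pi_{1}$ is induced by a pointed map $B\to S$, because the obstructions lie in the groups $H^{j+1}(\Z/p,\pi_{j})=0$ for $j\geq 2$. Such a map is null, so the homomorphism is trivial.
\end{proof}

For $x,y\in F(K)$ and a smooth scheme or field $V$ over $K$, let $[x,y](V)$ denote the set of homotopy classes of paths from $x$ to $y$ in $F(V)$.

\begin{cor}\label{cor.descent}
Let $F$ be a birational space.
\begin{enumerate}
\item\label{descent.a} Let $x,y\in F(K)$, and let $P$ be one of the functors $[x,y]$ or $\pi_{j}(F(-),x)$, $j\geq 1$. Then $P(K)=P(K')^{\Gal(K'/K)}$ for every Galois extension $K'/K$.
\item\label{descent.b} If a finite group $G$ acts trivially on $F(K)$, then $F(K)\to F(K)^{hG}$ is an equivalence.
\end{enumerate}
\end{cor}
\begin{proof}
(\ref{descent.a}) By passing to colimits, we may assume that $K$ is finitely generated and that $K'/K$ is finite, with group $G$. Let $Q$ be the space of paths from $x$ to $y$ in $F(K')$. By descent, $Q^{hG}$ is the corresponding space for $F(K)$. By theorem \ref{thm.rational}, the homotopy groups of each component of $Q$ are $\Q$-vector spaces, so they have no higher $G$-cohomology. Hence $\pi_{0}(Q^{hG})=(\pi_{0}Q)^{G}$, and the other homotopy groups of $Q^{hG}$ are the invariants in those of $Q$.

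(\ref{descent.b}) At every base point, a pointed map $BG\to F(K)$ is trivial on $\pi_{1}$, and the higher homotopy groups of the target are rational. So $\Map_{\ast}(BG,F(K))$ is contractible.
\end{proof}

We now turn to examples. In each of them we define the presheaf on varieties, and extend it to $Sm_{k}$ by taking products over components.

\begin{lem}\label{lem.criterion}
Let $F$ be a presheaf of $m$-truncated spaces which takes finite disjoint unions to products, is $\A^{1}$-invariant and inverts dense open immersions. Assume that $F(K)\to F(K')^{hG}$ is an equivalence for every finite Galois extension $K'/K$ of finitely generated fields, with group $G$. Then $F$ is a birational space.
\end{lem}
\begin{proof}
On the small \'etale site of a smooth variety, $F$ is the direct image of a presheaf on the \'etale site of the generic point. The hypothesis says that this presheaf is a sheaf. Truncated sheaves satisfy hyperdescent.
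\end{proof}

For instance, if $A$ is a birational $\Q$-sheaf then $U\mapsto K(A(U),r)$ is a birational space. We denote it by $K(A,r)$.

\begin{lem}\label{lem.graph}
Let $D_{1}\rightrightarrows D_{0}$ be two maps between sheaves of sets which are birational spaces. For a smooth variety $U$, let $F(U)$ be the realization of the oriented graph with edges $D_{1}(U)$ and vertices $D_{0}(U)$. Then $F$ is a birational space.
\end{lem}
\begin{proof}
By lemma \ref{lem.criterion}, it suffices to prove that $N^{G}\to N^{hG}$ is an equivalence when a finite group $G$ acts on an oriented graph $N$. We may assume that $N$ is connected. Let $\widetilde N$ be its universal cover, and $\pi$ its group of deck transformations. The lifts of the elements of $G$ to $\widetilde N$ form an extension of $G$ by $\pi$. The space $N^{hG}$ is the homotopy quotient of the set of splittings of this extension by the conjugation action of $\pi$.

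A finite group acting on an oriented tree has a non-empty tree of fixed points \cite[I.4.3]{Se}. So each splitting $s$ has a contractible fixed locus $\widetilde N^{s}$. Since $\pi$ acts freely, each point above $N^{G}$ is fixed by exactly one splitting. Therefore $N^{G}$ is the quotient of $\coprod_{s}\widetilde N^{s}$ by the free action of $\pi$, as required.
\end{proof}

\begin{lem}\label{lem.dominant}
Let $Y$ be a smooth projective variety of positive dimension which is not uniruled. There is a pointed sheaf of sets $D_{Y}$, which is a birational space, with
\[ D_{Y}(U)=\{\text{dominant rational maps } U\dashrightarrow Y\}\sqcup\{\ast\} \]
for every smooth variety $U$. If $Y'$ is another such variety, composition with a dominant generically finite map $Y\dashrightarrow Y'$ is a map of pointed sheaves $D_{Y}\to D_{Y'}$.
\end{lem}
\begin{proof}
Call a point of $Y$ over a field \emph{generic} if it lies over the generic point of $Y$. No rational curve passes through a generic point, since it would spread out to a covering family.

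Let $\varphi:U\dashrightarrow Y$ be dominant. Say that $\varphi$ is \emph{generic at} $u\in U$ if the closure of its graph contains a point above $u$ whose image in $Y$ is generic. We claim that $\varphi$ is then defined at $u$. Indeed, the geometric fibre of the graph closure over the smooth point $u$ is connected by chains of rational curves \cite{Mu}. It contains a generic point, so it is a single point. The claim follows from Zariski's main theorem.

Let $g:U'\to U$ be a map of smooth varieties, and let $u$ be the image of the generic point of $U'$. Put $g^{\ast}\varphi=\varphi\circ g$ if $\varphi$ is generic at $u$, and $g^{\ast}\varphi=\ast$ otherwise. Let $u'\in U'$. If $\varphi$ is generic at $g(u')$, then it is generic at $u$, and $\varphi\circ g$ is generic at $u'$. Conversely, if $\varphi$ is generic at $u$ and $\varphi\circ g$ is generic at $u'$, then $\varphi$ is generic at $g(u')$, because one graph closure maps to the other. Hence $D_{Y}$ is a presheaf. It clearly inverts dense open immersions and has Galois descent. It is $\A^{1}$-invariant because $Y$ is not uniruled. Now lemma \ref{lem.criterion} applies.

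For the last statement, let $f:Y\dashrightarrow Y'$ be generically finite, and consider the closure of the graph of $(\varphi,f\circ\varphi)$ in $U\times Y\times Y'$. It surjects onto the graph closures of $\varphi$ and $f\circ \varphi$. A point of it has generic image in $Y$ if and only if it has generic image in $Y'$. So $\varphi$ and $f\circ\varphi$ are generic at the same points of $U$.
\end{proof}

\begin{defi}\label{def.free}
Let $N_{Y}$ be the birational space given by lemma \ref{lem.graph} for the graph with two vertices $0,1$ and with edges $D_{Y}$, all running from $0$ to $1$. We point it by $0$.
\end{defi}

For a smooth variety $U$, the space $N_{Y}(U)$ is the classifying space of the free group on the set of dominant rational maps $U\dashrightarrow Y$.

\section{A Characterization of the \'Etale Slices}

Here we prove the main theorems. We treat one suspension first, then several, and finally the case of no suspension. We call a map of spaces an \emph{inclusion of components} if it is an equivalence onto a union of path components.

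\begin{prop}\label{prop.mono}
Let $F$ be a birational space and $X\dashrightarrow Y$ a rationally connected fibration. Then $F(Y)\to F(X)$ is an inclusion of components.
\end{prop}
\begin{proof}
Put $K=k(Y)$ and let $E$ be an algebraic closure of $K$. Let $x,y\in F(K)$ and let $P$ be one of the functors in corollary \ref{cor.descent}(\ref{descent.a}). We must show that $P(K)\to P(k(X))$ is bijective. Let $Z$ be a smooth projective model over $E$ of the geometric generic fibre. The extensions $E/K$ and $E(Z)/k(X)$ have the same Galois group, so it suffices to show that $P(E)\to P(Z)$ is bijective.

Choose $z\in Z(E)$. Evaluation at $z$ shows that the map is injective. Let $a\in P(Z)$, let $E'$ be an algebraic closure of $E(Z)$, and let $\eta\in Z(E')$ be the generic point. By theorem \ref{thm.mrc} there is a map $\PP^{1}_{E'}\to Z_{E'}$ through $\eta$ and $z$. Since $P(\PP^{1}_{E'})=P(E')$, we get $a(\eta)=a(z)$ in $P(E')$. But evaluation at $\eta$ is the map $P(E(Z))\to P(E')$, which is injective by corollary \ref{cor.descent}. So $a$ is the constant $a(z)$.
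\end{proof}

\begin{thm}\label{thm.one}
Let $X$ and $X'$ be smooth projective varieties.
\begin{enumerate}
\item\label{one.a} $S^{1}\wedge X_{+}\simeq S^{1}\wedge X'_{+}$ if and only if $R(X)$ and $R(X')$ are birational.
\item\label{one.b} For a dominant rational map $f:X\dashrightarrow X'$, the map $S^{1}\wedge f_{+}$ is a $0$-equivalence if and only if $R(f)$ is birational.
\end{enumerate}
In particular, $X$ is rationally connected if and only if $S^{1}\wedge X_{+}\simeq S^{1}$.
\end{thm}
\begin{proof}
Put $Y=R(X)$ and $Y'=R(X')$. An inclusion of components induces an equivalence on loop spaces. So by proposition \ref{prop.mono}, the map $S^{1}\wedge X_{+}\to S^{1}\wedge Y_{+}$ is a $0$-equivalence, and similarly for $X'$. This proves that the conditions are sufficient. For their necessity we may replace $X,X'$ by $Y,Y'$.

(\ref{one.a}) An isomorphism between the suspensions gives bijections
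\[ \alpha:\pi_{1}F(Y')\to \pi_{1}F(Y), \]
natural in the pointed birational space $F$. They need not be homomorphisms, but by naturality they preserve the neutral element. If $\dim Y'>0$, take $F=N_{Y'}$. Then $\alpha(id_{Y'})$ is a non-trivial word $w(f_{1},\ldots ,f_{m})$ in dominant rational maps $f_{i}:Y\dashrightarrow Y'$. Hence $\dim Y\geq \dim Y'$ in all cases, and by symmetry the dimensions are equal. We may assume that they are positive.

The maps $f_{i}$ are then generically finite. By lemma \ref{lem.dominant}, the rule
\[ \varphi\mapsto w(f_{1}\circ\varphi,\ldots ,f_{m}\circ\varphi) \]
defines a homomorphism of presheaves of groups $\pi_{1}N_{Y}\to \pi_{1}N_{Y'}$. It induces a pointed map $\psi:N_{Y}\to N_{Y'}$ of classifying spaces, with $\psi(id_{Y})=\alpha(id_{Y'})$. By naturality,
\[ id_{Y'}=\psi(\alpha^{-1}(id_{Y})). \]
Now $\alpha^{-1}(id_{Y})$ is a word in dominant rational maps $g_{j}:Y'\dashrightarrow Y$. So the generator $id_{Y'}$ of the free group $\pi_{1}N_{Y'}(Y')$ is a word in the generators $f_{i}\circ g_{j}$. It must be one of them, and so $Y$ and $Y'$ are birational.

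(\ref{one.b}) We may assume that $\dim Y>0$. The map $f^{\ast}:\pi_{1}N_{Y}(Y')\to \pi_{1}N_{Y}(Y)$ is surjective and sends generators to generators. Hence $id_{Y}=g\circ f$ for some dominant $g$, and $f$ is birational.
\end{proof}

\begin{thm}\label{thm.two}
Let $X$ and $X'$ be smooth projective varieties and let $r\geq 2$. Then $S^{r}\wedge X_{+}\simeq S^{r}\wedge X'_{+}$ if and only if the rational birational motives $h_{X}$ and $h_{X'}$ are isomorphic.
\end{thm}
\begin{proof}
Suppose that the suspensions are isomorphic. Mapping them into $K(A,r)$, we get bijections $A(X')\to A(X)$ which are natural in the birational $\Q$-sheaf $A$. By theorem \ref{thm.motives}(\ref{motives.b}) and the Yoneda lemma, $h_{X}\cong h_{X'}$.

Conversely, an isomorphism $z:h_{X}\to h_{X'}$ gives natural bijections $z^{\ast}:A(X')\to A(X)$. For every pointed birational space $F$, the presheaf $\pi_{r}F$ is a birational $\Q$-sheaf, by theorem \ref{thm.rational}, corollary \ref{cor.descent} and lemma \ref{lem.criterion}. Let $F'$ be the localization of $S^{r}\wedge X'_{+}$ at the $0$-equivalences, and let $a\in \pi_{r}F'(X')$ be the tautological class. The class $z^{\ast}a\in \pi_{r}F'(X)$ is a map $\varphi:S^{r}\wedge X_{+}\to F'$.

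Every element of $\pi_{r}F(X')$ is the image of $a$ under a map $F'\to F$. So by naturality, the map $\varphi^{\ast}:\pi_{r}F(X')\to \pi_{r}F(X)$ equals $z^{\ast}$. It is bijective for all $F$, and hence $\varphi$ is a $0$-equivalence.
\end{proof}

\begin{thm}\label{thm.higher}
Let $f:X\to X'$ be a map in $Sm_{k}$. Assume that $r\geq 2n+6$, or that $n=0$ and $r\geq 2$. Then $S^{r}\wedge f_{+}$ is an $n$-equivalence if and only if $s_{<n+1}M(f)$ is an isomorphism in $\DM$.
\end{thm}
\begin{proof}
The second condition says that $f$ induces a bijection on $\Hom(M(-),A[m])$ for all $m\in \Z$ and all $A$ in the right orthogonal of $\DM(n+1)$.

($\Rightarrow$): For such an $A$, the presheaf $V\mapsto \Map(M(V),A[m+r])$ is an \'etale motivic space. It is $n$-birational. Indeed, if $U\subset V$ has complement of codimension at least $n+1$, then the cone of $M(U)\to M(V)$ lies in $\DM(n+1)$, by the Gysin triangles for a smooth stratification of the complement (compare \cite{P1}). Its $r$-th homotopy group is $\Hom(M(V),A[m])$, which gives the implication.

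($\Leftarrow$): Let $F$ be a pointed $n$-birational space. For $j\geq r$, let $A_{j}$ be the Nisnevich sheaf associated with the presheaf $\pi_{j}F$. By proposition \ref{prop.high} or theorem \ref{thm.rational}, these presheaves take values in $\Q$-vector spaces. So for a finite \'etale Galois cover $V'\to V$ with group $G$, descent gives $\pi_{j}F(V)=\pi_{j}F(V')^{G}$. Passing to henselian local schemes, we see that $A_{j}$ has the same Nisnevich stalks as its \'etale sheafification. Thus $A_{j}$ is an \'etale sheaf.

By theorems \ref{thm.morel}(\ref{morel.c}) and \ref{thm.motives}(\ref{motives.a}), $A_{j}$ is an object of $\DM$. Its $(n+1)$-fold contraction vanishes by \eqref{eq.null}, so it is right orthogonal to $\DM(n+1)$. Hence $f$ induces isomorphisms on $H^{\ast}_{Nis}(-,A_{j})$ for all $j\geq r$. The $(r-1)$-connected Nisnevich cover of $F$ is the limit of a tower of principal fibrations with layers $K(A_{j},j)$, $j\geq r$, so it inverts $f$. It has the same $r$-fold loop object as $F$. Therefore $\Omega^{r}F(X')\to \Omega^{r}F(X)$ is an equivalence.
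\end{proof}

To remove the suspension from theorem \ref{thm.one}, we need a form of Hilbert's theorem 90 for fundamental groups. Fix a birational space $F$, an algebraically closed field $E_{0}$ and a point $x\in F(E_{0})$. For a smooth scheme or field $V$ over $E_{0}$, put $\G(V)=\pi_{1}(F(V),x)$. In the next definition and lemma, $E$ and $E'$ denote algebraically closed extensions of $E_{0}$ of finite transcendence degree.

\begin{defi}\label{def.admissible}
An \emph{admissible subgroup} $\M$ of $\G$ is a family of subgroups $\M(E)\subseteq \G(E)$, compatible with $E_{0}$-embeddings, with the following property. If $C$ is a smooth projective curve over $E$ and $g\in \G(C)$ lies in $\M(\overline{E(C)})$, then $g(c)\in \M(E)$ for all $c\in C(E)$.
\end{defi}

Let $\M=\M_{0}\supseteq \M_{1}\supseteq \cdots$ be the derived series, formed separately for each $E$. Each $\M_{i}$ is admissible. To see this, write $g$ as a product of commutators on a finite cover of $C$, and evaluate at a point above $c$.

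\begin{lem}\label{lem.90}
Let $\M$ be admissible, with $\M_{l}=1$ for some $l$. Let $K$ be a finitely generated extension of $E$, and $\Gamma=\Gal(\overline K/K)$. Then every continuous cocycle $z:\Gamma\to \M(\overline K)$ has the form $z_{\gamma}=m^{-1}\gamma(m)$ for some $m\in \M(\overline K)$.
\end{lem}
\begin{proof}
By induction on $l$, the lemma holds for $\M_{i}$ with $i\geq 1$. Put $B_{i}=\M_{i}/\M_{i+1}$.

\emph{Step 1.} We show that for $E\subseteq E'$ the map $B_{i}(E)\to B_{i}(E')$ is injective with uniquely divisible cokernel, and that $\M(E)\cap \M_{i}(E')=\M_{i}(E)$.

We may assume that $E'/E$ has transcendence degree one. A non-trivial valuation of $E'$ over $E$ gives compatible points on all the smooth projective curves with function field in $E'$. Evaluation at these points is a retraction $\M(E')\to \M(E)$. This proves the injectivity and the last assertion.

Let $g\in \M_{i}(E')$. Choose a smooth projective curve $C$ over $E$ with $E'=\overline{E(C)}$ and $g\in \G(C)$. Sending $y\in C(E')$ to $g(y)$ defines a homomorphism $h$ from the divisors of degree zero on $C_{E'}$ to $B_{i}(E')$. We claim that $h$ kills principal divisors.

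Let $t:C_{E'}\to \PP^{1}_{E'}$ be a finite map, let $C'$ be its Galois closure, and let $\sigma_{1},\ldots ,\sigma_{d}$ be the maps $C'\to C_{E'}$ over $\PP^{1}_{E'}$. Put
\[ w=\sigma_{1}^{\ast}g\cdots \sigma_{d}^{\ast}g\in \M_{i}(\overline{E'(t)}). \]
The Galois group of $E'(t)$ permutes the factors, so the cocycle $w^{-1}\gamma(w)$ takes values in $\M_{i+1}$. By induction it equals $m^{-1}\gamma(m)$ with $m\in \M_{i+1}(\overline{E'(t)})$. Then $wm^{-1}$ is Galois invariant, and by corollary \ref{cor.descent} it lies in $\G(E'(t))=\G(E')$. Evaluate it at points above $0$ and $\infty$, on a cover of $C'$ where $m$ is defined. The two values agree. Their classes in $B_{i}(E')$ are the sums of $g$ over the divisors $t^{-1}(0)$ and $t^{-1}(\infty)$, which proves the claim.

So $h$ factors through the divisible group $\mathrm{Pic}^{0}(C_{E'})$. Let $\eta\in C(E')$ be the generic point and let $c\in C(E)$. In $B_{i}(E')$ we have $g-g(c)=h(\eta-c)$, so the cokernel is divisible. If a multiple $eg$, with $e\geq 1$, lies in $B_{i}(E)$, then $eh=0$ by the admissibility of $\M_{i+1}$. By divisibility $h=0$, and so $g\in B_{i}(E)$. Thus the cokernel is also torsion free.

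\emph{Step 2.} Consider the subgroups $H_{i}=\M_{i}(\overline K)\M(E)$ of $\M(\overline K)$. By step 1, the set of cosets $H_{i}/H_{i+1}$ is the $\Q$-vector space $W_{i}=B_{i}(\overline K)/B_{i}(E)$.

Suppose that $z$ takes values in $H_{i}$. Then $\Gamma$ acts on $H_{i}/H_{i+1}$ by $b\mapsto z_{\gamma}\gamma(b)$, with finite orbits. Write $z_{\gamma}=u_{\gamma}v_{\gamma}$ with $u_{\gamma}\in \M_{i}(\overline K)$ and $v_{\gamma}\in \M(E)$. On $W_{i}$ the action becomes
\[ b\mapsto u_{\gamma}+v_{\gamma}\gamma(b)v_{\gamma}^{-1}, \]
so it is affine, and the barycentre of an orbit is a fixed point. If $b\in H_{i}$ represents this point, then the cohomologous cocycle $b^{-1}z_{\gamma}\gamma(b)$ takes values in $H_{i+1}$.

After $l$ such steps we reach a cocycle with values in $H_{l}=\M(E)$. This is a homomorphism from $\Gamma$ with finite image. It is trivial, because $\G(E)$ is torsion free by theorem \ref{thm.rational}.
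\end{proof}

\begin{thm}\label{thm.solvable}
Call a birational space $F$ \emph{solvable} if $\pi_{1}(F(E),x)$ is solvable for every algebraically closed field $E$ and every $x\in F(E)$. A dominant rational map $f$ of smooth projective varieties is inverted by all solvable birational spaces if and only if $R(f)$ is birational.
\end{thm}
\begin{proof}
We first show that a solvable $F$ inverts every rationally connected fibration $X\dashrightarrow Y$. Keep the notation $K,E,Z,z,E'$ from the proof of proposition \ref{prop.mono}. By that proposition, it remains to show that the component of any $\xi\in F(X)$ comes from $F(Y)$.

Take $E_{0}=E$ and $x=\xi(z)$. The groups $\G(-)$ have bounded derived length, since those for fields of finite transcendence degree all embed in the one for a single large algebraically closed field. A rational curve joining $z$ to the generic point shows that $[x,\xi](E')$ is non-empty. So it is a torsor under $\G(E')$, with a compatible continuous action of $\Gal(E'/E(Z))$. By lemma \ref{lem.90} with $\M=\G$, it has a fixed point. By corollary \ref{cor.descent}, $x$ and $\xi$ lie in the same component of $F(E(Z))$.

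Hence there is a finite Galois extension $K'/K$, with group $G$, such that $\xi$ lies in the image of the inclusion of components $F(K')\to F(k(X)\otimes_{K}K')$. This inclusion is $G$-equivariant, and on homotopy fixed points it gives $F(Y)\to F(X)$. So $\xi$ comes from $F(Y)$.

It follows that $F$ inverts $f$ if and only if it inverts $R(f):Y\dashrightarrow Y'$. This certainly holds when $R(f)$ is birational. For the converse we may assume that $\dim Y>0$, and we take $F=D_{Y}$. Then $id_{Y}=g\circ R(f)$ for some dominant $g$, so $R(f)$ is birational.
\end{proof}

\begin{rmk}\label{rmk.free}
Lemma \ref{lem.90} is false without solvability. Let $C'\to C$ be a map of degree at least two between smooth projective curves of positive genus. By lemma \ref{lem.graph}, the mapping cones of the maps of sets $C'(U)\to C(U)$ form a birational space. The generic point of $C$ is an isolated vertex over $k(C)$, but it is joined to the cone point over $\overline{k(C)}$. We have not been able to decide whether theorem \ref{thm.solvable} itself holds for all birational spaces. The next section proves some cases.
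\end{rmk}

\section{Some Computations}

We now apply the results above to finite quotients, symmetric powers and hypersurfaces. The first two computations need neither a suspension nor a hypothesis on fundamental groups.

\begin{thm}\label{thm.quotient}
Let $f:X\dashrightarrow Y$ be a dominant rational map. If its geometric generic fibre is birational to the quotient of a rational variety by a finite group, then $f$ is a $0$-equivalence.
\end{thm}
\begin{proof}
Put $K=k(Y)$. There are a finite Galois extension $K'/K$ and a finite group $H$ of $K'$-automorphisms of a rational function field $K'(t_{1},\ldots ,t_{d})$, whose field of invariants is $k(X)\otimes_{K}K'$. For every birational space $F$, descent and corollary \ref{cor.descent}(\ref{descent.b}) give
\[ F(k(X)\otimes_{K}K')=F(K'(t_{1},\ldots ,t_{d}))^{hH}=F(K')^{hH}=F(K'). \]
We conclude by taking homotopy fixed points for $\Gal(K'/K)$.
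\end{proof}

\begin{cor}
The following varieties are contractible: quotients of vector spaces by finite groups, conic bundles and del Pezzo fibrations over rational varieties, smooth cubic hypersurfaces of dimension at least two, and homogeneous spaces under connected linear algebraic groups.
\end{cor}
\begin{proof}
The first two cases are immediate. Projection from a line makes a cubic birational to a conic bundle over a projective space. Connected linear groups over algebraically closed fields are rational. So for a homogeneous space $G/H$, the group $G$ is contractible and $G\to G/H^{0}$ is a $0$-equivalence. Finally $G/H$ is the quotient of $G/H^{0}$ by a finite group, and corollary \ref{cor.descent}(\ref{descent.b}) applies again.
\end{proof}

\begin{thm}\label{thm.symmetric}
Let $X$ be a smooth projective variety and $m\geq 2$. Then $\Sym^{m}X$ is contractible if and only if $X$ is rationally connected.
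\end{thm}
\begin{proof}
($\Rightarrow$): By theorem \ref{thm.one}, the smooth projective models of $\Sym^{m}X$ are rationally connected. The same then holds for $\Sym^{m}Y$, where $Y=R(X)$. If $Y$ is a curve, this is impossible because of the map to its Jacobian. If $\dim Y\geq 2$, then $K_{Y}$ is pseudo-effective \cite{BDPP}, and the map $Y^{m}\to \Sym^{m}Y$ is \'etale in codimension one. The quotient has canonical singularities by the Reid-Tai criterion. So its resolutions have pseudo-effective canonical class and are not uniruled. Hence $Y$ is a point.

($\Leftarrow$): We may assume that $\dim X>0$. Let $F$ be a birational space. A point of $F(k(\Sym^{m}X))$ is a homotopy fixed point of the symmetric group on $F(X^{m})$. Let $\xi\in F(X^{m})$ be its underlying point. By proposition \ref{prop.mono} and corollary \ref{cor.descent}(\ref{descent.b}), it suffices to show that the component of $\xi$ comes from $F(k)$. Choose $x_{0}\in X(k)$, and put $o=(x_{0},\ldots ,x_{0})$ and $\G=\pi_{1}(F(-),\xi(o))$.

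Let $V$ be $\PP^{1}$ or $\PP^{1}\times \PP^{1}$ over a field $K$, and let $\zeta\in F(V)$. Since $F(K)\to F(V)$ is an equivalence, we can choose a path from a constant to $\zeta$. Evaluating it at two points $v,v'\in V(K)$ gives a class of paths from $\zeta(v)$ to $\zeta(v')$, independent of the choice. This \emph{transport} is natural in $\zeta$, in $V$ and in $K$.

A \emph{chain} is a finite sequence of maps from $\PP^{1}$, each sending $0$ to the image of $\infty$ under the previous one. We transport $\xi$ along chains in $X^{m}$ whose links each move only one coordinate. Two consecutive links which move different coordinates can be interchanged, by using the product map from $\PP^{1}\times \PP^{1}$. So the transport depends only on the $m$ chains traced out in $X$.

For a closed chain $\lambda$ in $X_{K}$ based at $x_{0}$, let $\tau_{i}(\lambda)\in \G(K)$ be the transport along $\lambda$ in the $i$-th coordinate. We have just seen that $\tau_{i}(\lambda)$ and $\tau_{j}(\lambda')$ commute for $i\neq j$. Let $\sigma$ be the transposition $(i\,j)$. As $\xi$ underlies a homotopy fixed point, there is a class of paths $\theta$ from $\sigma^{\ast}\xi$ to $\xi$ which is inverse to $\sigma^{\ast}\theta$. So $\theta(o)\in \G(k)$ has square $1$, and it is trivial by theorem \ref{thm.rational}. By naturality $\theta(o)$ conjugates $\tau_{i}(\lambda)$ into $\tau_{j}(\lambda)$. Hence all the $\tau_{i}$ are equal to one map $\tau$, whose values commute with each other.

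Consider the pairs $(V,g)$, where $V$ is a smooth projective $k$-variety and $g=\tau(\lambda)\in \G(V)$ for a closed chain $\lambda$ defined over $k(V)$. Let $\M(E)$ be generated by the values $g(v)$, for all such pairs and all $v\in V(E)$. It contains the transport along every closed chain over $E$. It is abelian, because two elements $g,g'$ as above commute in $\G(V\times V')$. It is admissible, because a rational map from a smooth curve to $V$ extends to the whole curve.

Now put $K=k(X^{m})$. Over $\overline K$, join $x_{0}$ to each coordinate of the generic point of $X^{m}$ by a rational curve. Transport along these curves gives an element $q\in [\xi(o),\xi](\overline K)$. For $\gamma\in \Gal(\overline K/K)$, the loop $q^{-1}\gamma(q)$ is a product of elements $\tau(\lambda)$, so it lies in $\M(\overline K)$. By lemma \ref{lem.90} we can modify $q$ so that it is Galois invariant. By corollary \ref{cor.descent}, $\xi$ then lies in the component of the constant $\xi(o)$.
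\end{proof}

The next result is an unstable counterpart, for hypersurfaces, of the computation of the slices of projective spaces in \cite{P1}.

\begin{thm}\label{thm.hypersurface}
Let $Y\subset \PP^{N}$ be a smooth hypersurface of degree $d\geq 3$, and assume that $\binom{n+d}{n+1}\leq N$. Then
\[ S^{r}\wedge Y_{+}\to S^{r}\wedge \PP^{N}_{+} \]
is an $n$-equivalence for $r\geq 2n+6$. If $n=0$, this holds for every $r\geq 1$.
\end{thm}
\begin{proof}
We have $M(Y)=P\oplus\bigoplus_{i<N}\Q(i)[2i]$, where $P$ is the primitive motive, and the cone of $M(Y)\to M(\PP^{N})$ is $P[1]\oplus \Q(N)[2N]$. By \cite{ELV}, $CH_{i}(Y_{E})_{\Q}=\Q$ for $i\leq n$ and every algebraically closed $E$. So $CH_{i}(P_{E})=0$ in the same range. An effective rational Chow motive with no zero-cycles over any such $E$ is divisible by the Lefschetz motive \cite{BS, KS1}. Applying this $n+1$ times, we get $P\in \DM(n+1)$. Now theorem \ref{thm.higher} applies.

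If $n=0$, then $d\leq N$, so $Y$ is Fano and hence rationally connected \cite{Ca}. By theorem \ref{thm.one}, both sides map to $S^{r}$ by $0$-equivalences for $r\geq 1$.
\end{proof}

\begin{rmk}
The classifications in theorems \ref{thm.one} and \ref{thm.two} are different. A complex Enriques surface $X$ has $CH_{0}(X)=\Z$ \cite{BKL} and is not uniruled. Thus $S^{2}\wedge X_{+}\simeq S^{2}$, while $S^{1}\wedge X_{+}$ determines $X$ up to birational equivalence among the varieties which are not uniruled.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AM} A.~Asok and F.~Morel. Smooth varieties up to $\A^{1}$-homotopy and algebraic $h$-cobordisms. \emph{Adv. Math.} 227 (2011).

\bibitem{Ay} J.~Ayoub. L'alg\`ebre de Hopf et les groupes de Galois motiviques d'un corps de caract\'eristique nulle, I. \emph{J. Reine Angew. Math.} 693 (2014).

\bibitem{Ba} T.~Bachmann. Rigidity in \'etale motivic stable homotopy theory. arXiv:1810.08028.

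\bibitem{BKL} S.~Bloch, A.~Kas and D.~Lieberman. Zero cycles on surfaces with $p_{g}=0$. \emph{Compositio Math.} 33 (1976).

\bibitem{BS} S.~Bloch and V.~Srinivas. Remarks on correspondences and algebraic cycles. \emph{Amer. J. Math.} 105 (1983).

\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell. The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. \emph{J. Algebraic Geom.} 22 (2013).

\bibitem{Ca} F.~Campana. Connexit\'e rationnelle des vari\'et\'es de Fano. \emph{Ann. Sci. \'Ecole Norm. Sup.} 25 (1992).

\bibitem{CK} D.-C.~Cisinski and B.~Kahn. Homotopy theory of schemes and $R$-equivalence. Preprint.

\bibitem{ELV} H.~Esnault, M.~Levine and E.~Viehweg. Chow groups of projective varieties of very small degree. \emph{Duke Math. J.} 87 (1997).

\bibitem{GHS} T.~Graber, J.~Harris and J.~Starr. Families of rationally connected varieties. \emph{J. Amer. Math. Soc.} 16 (2003).

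\bibitem{HK} A.~Huber and B.~Kahn. The slice filtration and mixed Tate motives. \emph{Compos. Math.} 142 (2006).

\bibitem{KS1} B.~Kahn and R.~Sujatha. Birational motives, I: pure birational motives. \emph{Ann. K-Theory} 1 (2016).

\bibitem{KS2} B.~Kahn and R.~Sujatha. Birational motives, II: triangulated birational motives. \emph{Int. Math. Res. Not.} (2017).

\bibitem{Koi} J.~Koizumi. Zeroth $\A^{1}$-homology of smooth proper varieties. \emph{New York J. Math.} 28 (2022).

\bibitem{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori. Rationally connected varieties. \emph{J. Algebraic Geom.} 1 (1992).

\bibitem{Mai} D.~Maity. Birational algebraic topology. arXiv:2606.22887.

\bibitem{Mat} K.~Mattis. Unstable \'etale motives. arXiv:2507.20320.

\bibitem{MVW} C.~Mazza, V.~Voevodsky and C.~Weibel. \emph{Lecture notes on motivic cohomology}. Clay Math. Monographs 2, 2006.

\bibitem{Mo} F.~Morel. \emph{$\A^{1}$-algebraic topology over a field}. Lecture Notes in Math. 2052, Springer, 2012.

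\bibitem{MV} F.~Morel and V.~Voevodsky. $\A^{1}$-homotopy theory of schemes. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 90 (1999).

\bibitem{Mu} J.~P.~Murre. On a connectedness theorem for a birational transformation at a simple point. \emph{Amer. J. Math.} 80 (1958).

\bibitem{P1} P.~Pelaez. Birational motivic homotopy theories and the slice filtration. \emph{Doc. Math.} 18 (2013).

\bibitem{P2} P.~Pelaez. The unstable slice filtration. \emph{Trans. Amer. Math. Soc.} 366 (2014).

\bibitem{Ro} M.~Rovinsky. Motives and admissible representations of automorphism groups of fields. \emph{Math. Z.} 249 (2005).

\bibitem{Se} J.-P.~Serre. \emph{Trees}. Springer, 1980.

\bibitem{Su} A.~Suslin. On the $K$-theory of algebraically closed fields. \emph{Invent. Math.} 73 (1983).

\end{thebibliography}

\end{document}
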